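\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\val}{\operatorname{val}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\noindent}

\title{The sample size needed to inherit hypergraph regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joos, Kim, K\"uhn and Osthus showed that a $k$-uniform hypergraph and a large random sample of it satisfy the same regularity instances, up to an arbitrarily small additive error $\delta$. Their proof uses hypergraph regularity lemmas and gives no explicit sample size. We prove that $O(\delta^{-2^{k-1}})$ vertices suffice to pass from the hypergraph to the sample, and that for every $k\ge3$ this is best possible up to a polylogarithmic factor. In the reverse direction $O(\delta^{-2^k})$ vertices suffice. Both bounds are also polynomial in the complexity of the instance.
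\end{abstract}
\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma~\cite{Sz} summarizes a large graph by a bounded amount of data: a number of vertex classes, the densities between them, and a parameter $\eps$ that bounds the irregularity. Such a summary is called a \emph{regularity instance}. The hypergraph regularity lemmas of R\"odl and Skokan~\cite{RSk} and of Gowers~\cite{Go} lead to a similar notion for $k$-uniform hypergraphs ($k$-graphs). Here one partitions the $j$-sets of vertices for every $j<k$.

Property testing~\cite{GGR} asks what a small random sample reveals about a large structure. Alon, Fischer, Newman and Shapira~\cite{AFNS} showed that a sample reveals which regularity instances a graph satisfies, and used this to characterize the testable graph properties. Czygrinow and Nagle~\cite{CN} proved that samples inherit hypergraph regularity, with a polynomial loss in $\eps$. Joos, Kim, K\"uhn and Osthus reduced the loss to an additive one and proved a converse. Their theorem underlies their characterization of testable hypergraph properties~\cite{JKKO2}.

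\begin{theorem}[\cite{JKKO}, informal]\label{thm:old}
Let $H$ be a $k$-graph and let $Q$ be a random set of $q$ of its vertices, where $q$ is large in terms of $k$, $\eps$ and $\delta$. With high probability, if one of $H$ and $H[Q]$ satisfies a given regularity instance with parameter $\eps$, then the other satisfies it with parameter $\eps+\delta$.
\end{theorem}

The proof applies the regular approximation lemma~\cite{RSc} repeatedly, and bounds for hypergraph regularity are of Ackermann type in general~\cite{MS}. We ask how large $q$ really has to be.

Sharp answers are known when only the vertices are partitioned. Improving on Alon, Fernandez de la Vega, Kannan and Karpinski~\cite{AVKK}, Bender and Krauthgamer~\cite{BK} and Bei and Wu~\cite{BW} showed that $\Theta(\delta^{-2})$ vertices are needed to estimate the maximum cut. By~\cite{BW}, the same holds for dense constraint satisfaction problems of any fixed arity. Carenini and Seth~\cite{CS} obtained polynomial bounds for an optimization over the pairs of a graph, in order to estimate distances to testable properties. For colourings of hypergraphs, Karpinski and Mark\'o~\cite{KM} proved bounds of tower type, together with a polynomial sampling bound for kernels of very small cut norm.

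We show that for regularity instances the exponent doubles with each increase in the uniformity. A sample of $q$ vertices inherits an instance with error $O(q^{-1/2^{k-1}})$, and for $k\ge3$ this is optimal up to a power of $\log q$. The converse holds with error $O(q^{-1/2^k})$. No regularity lemma is used. The precise statements are in Section~\ref{sec:main}, after the necessary definitions.

\section{Concepts and tools}

Fix $k\ge2$. Implicit constants depend only on $k$ unless we say otherwise, and distances between vectors are taken in the maximum norm. Given sets $V_1,\dots,V_m$ and $I\subseteq[m]$, we write $V_I=\prod_{i\in I}V_i$ and $V_{-i}=V_{[m]\setminus\{i\}}$. Projections of a point $v$ or a set $S$ are written $v_I$, $v_{-i}$ and $S_I$.

\subsection{Regularity instances}
Let $\ba=(a_1,\dots,a_{k-1})\in\mathbb N^{k-1}$ with $a_1\ge k$, and put $t=\|\ba\|_\infty$. Let $H$ be a $k$-graph on a set $V$ of $n\ge a_1$ vertices. A \emph{labelling} gives each $j$-subset of $V$, for $j\in[k-1]$, a label in $[a_j]$. A set is \emph{crossing} if its vertices have distinct labels, and we then order its vertices by label. For $2\le j\le k$, the \emph{address} of a crossing $j$-set is the list of labels of its nonempty proper subsets. Let $\cK(\hx)$ be the family of crossing sets with address $\hx$. A \emph{density function} $d$ assigns a number in $[0,1]$ to each possible address of a $k$-set.

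A \emph{condition} $\pi$ of order $j$, where $2\le j<k$, consists of an address $\hx$ of a $j$-set and a label in $[a_j]$. We let $G_\pi$ be the family of $j$-sets with this label and put $d_\pi=1/a_j$. A condition $\pi$ of order $k$ is an address $\hx$ of a $k$-set, and we put $G_\pi=H$ and $d_\pi=d(\hx)$. For a $(j-1)$-graph $F$ on $V$, let $\cK_j(F)$ be the family of $j$-sets all of whose $(j-1)$-subsets lie in $F$. The \emph{profile} of $F$ for $\pi$ is
\[
(\kappa,s,g)=n^{-j}\bigl(|\cK(\hx)|,\ |\cK(\hx)\cap\cK_j(F)|,\ |\cK(\hx)\cap\cK_j(F)\cap G_\pi|\bigr).
\]
A labelling is \emph{$\eps$-regular} if its vertex classes form an equipartition and, for all $\pi$ and $F$,
\[
|g-d_\pi s|\le\eps s\qquad\text{whenever } s\ge\eps\kappa .
\]
We say that $H$ \emph{satisfies} $(\eps,\ba,d)$ if it has an $\eps$-regular labelling.

This is the notion of an $(\eps,\ba,d)$-equitable partition from~\cite{JKKO}, written in terms of labels. Indeed, the sets $\cK(\hx)\cap\cK_j(F)$ are the clique sets of the subgraphs of the polyad with address $\hx$. In~\cite{JKKO} the parts must also be nonempty, but in our range this follows from the next lemma, a simple case of the dense counting lemma.

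\begin{lemma}\label{lem:count}
If $\eps\le2t^{-4^k}$, then in an $\eps$-regular labelling every profile has $\kappa\ge t^{-4^k}$.
\end{lemma}
\begin{proof}
Let $V_1,\dots,V_j$ be the classes named in $\hx$. On $V_{[j]}$, the indicator of $\cK(\hx)$ is a product of label indicators, one for each $I\subsetneq[j]$ with $|I|\ge2$. In order of non-increasing $|I|$, replace each factor by $1/a_{|I|}$. When we treat $I$ and fix the coordinates outside $I$, the remaining indicators describe a set of the form $\cK(\hat{\mathbf y})\cap\cK_{|I|}(F)$. So each replacement changes the average by at most $\eps$. Hence $\kappa\ge(t^{-(2^j-j-2)}-2^k\eps)(2t)^{-j}\ge t^{-4^k}$.
\end{proof}

\subsection{The defect of a labelling}
From now on $0<\delta\le\eps\le t^{-4^k}$. For a condition $\pi$, let $\Omega_\pi$ be the set of triples $(\kappa,s,g)$ such that $\kappa\ge\eps$, and $s<\eps\kappa$ or $|g-d_\pi s|\le\eps s$. We also add a condition of order $1$ for each vertex class $V_i$. Its only profile has all entries equal to $|V_i|/n$, and $\Omega_\pi$ is the single point with all entries $1/a_1$. Altogether there are at most $t^{2^k}\le1/\eps$ conditions.

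The \emph{$\pi$-defect} of a labelling is the largest distance from a profile for $\pi$ to $\Omega_\pi$. Its \emph{defect} is the maximum of these over all $\pi$. By Lemma~\ref{lem:count}, an $\eps$-regular labelling has defect at most $1/n$.

\begin{lemma}\label{lem:defect}
Let $\eta=\eps^3\delta/20$ and $n\ge1/\eta$. If some labelling has defect at most $\eta$, then $H$ satisfies $(\eps+\delta,\ba,d)$.
\end{lemma}
\begin{proof}
Relabel at most $2a_1\eta n$ vertices to obtain an equipartition. Every profile $(\kappa',s',g')$ of order at least $2$ is now within $\eta':=3a_1\eta\le\eps^2\delta/6$ of some $(\kappa,s,g)\in\Omega_\pi$. Suppose $s'\ge(\eps+\delta)\kappa'$. Then $s'\ge\eps^2/2$ and $s\ge\eps\kappa+\delta\eps-2\eta'\ge\eps\kappa$. So $|g'-d_\pi s'|\le\eps s'+3\eta'\le(\eps+\delta)s'$.
\end{proof}

\subsection{Probabilistic tools}
We use the bounded differences inequality for independent variables and for uniformly random subsets of a given size. We also use symmetrization, the contraction principle and Pinsker's inequality; see~\cite{BLM}. Three further standard results are needed.

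Let $\mathcal H$ be a class of $[-1,1]$-valued functions on a finite probability space. Let $\mathrm{dev}_N(\mathcal H)$ be the supremum over $\mathcal H$ of the absolute difference between the mean and the average over $N$ independent points.
\begin{itemize}
\item (Dudley; see~\cite{BLM}.) Suppose that, for every probability measure and every $\gamma\in(0,1]$, the class $\mathcal H$ has a $\gamma$-net in $L^2$ of size at most $\mathcal N(\gamma)$, where $\mathcal N(\gamma)\ge2$. Then for all $\gamma_0\in(0,1]$,
\begin{equation}\label{eq:dudley}
\E\,\mathrm{dev}_N(\mathcal H)=O\Bigl(\gamma_0+N^{-1/2}\int_{\gamma_0}^1\sqrt{\log\mathcal N(\gamma)}\,\mathrm d\gamma\Bigr).
\end{equation}
\item (Hoeffding~\cite{Ho}.) On a uniform space, sampling without replacement does not increase $\E\,\mathrm{dev}_N(\mathcal H)$.
\item (Shapley and Folkman; see~\cite{St}.) If $A$ is the Minkowski average of $M$ subsets of $[0,1]^2$, then every point of its convex hull is within $2/M$ of $A$.
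\end{itemize}

\section{Main results: Sampling regularity instances}\label{sec:main}

\begin{theorem}\label{thm:upper}
For every $k\ge2$ there are $C,c>0$ such that the following holds. Let $\ba\in\mathbb N^{k-1}$ with $a_1\ge k$, let $d$ be a density function, let $0<\delta\le\eps\le\|\ba\|_\infty^{-4^k}$, and put $\eta=\eps^4\delta$. Let $H$ be a $k$-graph on $n\ge q$ vertices, and let $Q$ be a uniformly random $q$-subset of $V(H)$.
\begin{itemize}
\item[(Q1)] If $q\ge C\eta^{-2^{k-1}}$ and $H$ satisfies $(\eps,\ba,d)$, then $H[Q]$ satisfies $(\eps+\delta,\ba,d)$ with probability at least $1-e^{-c\eta^2q}$.
\item[(Q2)] If $q\ge C\eta^{-2^k}$ and $H$ does not satisfy $(\eps+\delta,\ba,d)$, then $H[Q]$ satisfies $(\eps,\ba,d)$ with probability at most $e^{-c\eta^2q}$.
\end{itemize}
\end{theorem}

The hypotheses of the main theorem of~\cite{JKKO} imply our bound on $\eps$. So Theorem~\ref{thm:upper} contains that theorem, with explicit constants. The exponent in (Q1) cannot be lowered, even for the simplest instances.

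\begin{theorem}\label{thm:lower}
For every $k\ge3$ there is $C>0$ such that the following holds. Let $\ba=(k,1,\dots,1)$ and $0<\eps\le k^{-4^k}$. Let $q$ be sufficiently large, put $\delta=q^{-1/2^{k-1}}(\log q)^{-C}$, and let $n$ be a sufficiently large multiple of $k$. Then there are $d$ and an $n$-vertex $k$-graph $H$ satisfying $(\eps,\ba,d)$ such that, for at least $99\%$ of the $q$-sets $Q$, the $k$-graph $H[Q]$ does not satisfy $(\eps+\delta,\ba,d)$.
\end{theorem}

Thus for $k\ge 3$ the best exponent in (Q1) is exactly $2^{k-1}$, and the best exponent for both directions together lies between $2^{k-1}$ and $2^k$. We have not determined the best exponent in (Q2).

We outline the proofs. A regularity condition involves an optimization over $(k-1)$-graphs $F$. Once the edges of $F$ that avoid one vertex class are fixed, each vertex of that class faces a similar problem in its link. In Section~\ref{sec:local} we show that the value of the link problem can be estimated from $O(\delta^{-2^{k-1}})$ entries. So the link values form a class of small entropy, and (Q1) follows by chaining.

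For (Q2) we must construct a labelling of $H$ that withstands every $F$. In Section~\ref{sec:model} we turn labellings of samples into a random rule that labels all of $H$. Applying the same lemma again turns any violation of regularity into a rule that can be run on a sample.

For Theorem~\ref{thm:lower} we show in Section~\ref{sec:lower} that the link problems can read any one of about $\delta^{-2^{k-1}}$ bits stored in $F$. These bits can then be fitted to a smaller sample.

\section{Optimizing over cylinder intersections}\label{sec:local}

Let $V_1,\dots,V_m$ be finite sets with probability measures $\mu_1,\dots,\mu_m$, where $m\le k$, and let $T:V_{[m]}\to[-1,1]$. A \emph{strategy} $f$ consists of functions $f_i:V_{-i}\to\{0,1\}$ for $i\in[m]$. Put
\[
\val(T,f)=\E_v\,T(v)\prod_i f_i(v_{-i}),\qquad \Phi(T)=\max_f\val(T,f).
\]
For $m=1$ this gives $\Phi(T)=\max(0,\E T)$. For $m\ge2$ and $v\in V_i$, let $T_v$ be the slice of $T$ at $v$, a function on $V_{-i}$. The best value of a strategy with $f_i=g$ is $\E_{v\in V_i}\Phi(T_vg)$.

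\subsection{Thin sets and local functions}
Fix $\gamma\in(0,1]$ and put $D=\lceil\gamma^{-2}\rceil$, $M_0=1$ and $M_l=D^{2^{l-1}}$ for $l\ge1$. The ratios $M_l/M_{l-1}$ are $D,D,D^2,D^4,\dots$, so they are non-decreasing. Call $S\subseteq V_I$ \emph{thin} if $|S_K|=O(M_{|I|}/M_{|I|-|K|})$ for all $K\subseteq I$. In particular, $|S|=O(M_{|I|})$. A union of $O(1)$ thin sets is thin.

\begin{lemma}\label{lem:thin}
If $S\subseteq V_I$ and $S'\subseteq V_{I'}$ are thin, $K\subseteq I\setminus I'$ and $l:=|K|+|I'|\ge|I|$, then $S_K\times S'$ is thin.
\end{lemma}
\begin{proof}
Project onto $x$ coordinates of $K$ and $y$ coordinates of $I'$. Since $|I|\le l$ and $|I'|\le l-x$, the size of the projection is at most a constant times
\[
\frac{M_{|I|}}{M_{|I|-x}}\cdot\frac{M_{|I'|}}{M_{|I'|-y}}\le\frac{M_l}{M_{l-x}}\cdot\frac{M_{l-x}}{M_{l-x-y}}.\qedhere
\]
\end{proof}

Our procedures first draw a random \emph{seed}, whose law does not depend on $T$. Suppose a procedure constructs a function $g$ on $V_{-i}$. We say that $g$ is \emph{local in} a function $A$ on $V_I$ if the seed determines thin sets $S_J\subseteq V_{I\setminus J}$, for $J\subseteq I\setminus\{i\}$, such that computing $g(e)$ consults $A$ only at the points $(e_J,s)$ with $s\in S_J$. Lemma~\ref{lem:thin} has two consequences.
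\begin{itemize}
\item[(L1)] Suppose that $g$ is computed locally from $T$ and a function $g'$ on $V_{-j}$, and $g'$ is computed locally from $T$ and possibly a function $g''$ on $V_{-l}$. Then $g$ is local in $T$ and $g''$.
\item[(L2)] If $g$ is computed locally from $T$ and $E\subseteq V_{[m]}$ is thin, then the values $g(e_{-i})$ for $e\in E$ can all be computed by consulting $T$ on a thin set.
\end{itemize}
For (L1), suppose that $g'$ is called at $(e_J,s)$ and in turn makes a call of type $J'$, with thin set $S'_{J'}$. The resulting point consists of $e_{J\cap J'}$ and an element of $(S_J)_{J'\setminus J}\times S'_{J'}$. This set has at least $m-1-|J|$ coordinates, so it is thin. For (L2), use the sets $E_J\times S_J$.

\subsection{Local optimization and uniform convergence}

\begin{lemma}\label{lem:local}
There is a procedure which, for every $T$, constructs a strategy $f$ locally from $T$ such that $\|\Phi(T)-\val(T,f)\|_2=O(\gamma)$. Here the norm is taken over the seed.
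\end{lemma}

\begin{lemma}\label{lem:uniform}
Let $X$ be a finite probability space and $T^1,T^2:X\times V_{[m]}\to[-1,1]$. Let $\mathcal H$ be the class of functions
\[
x\mapsto\Phi\bigl((\theta_1T^1_x+\theta_2T^2_x)h\bigr),\qquad |\theta_1|+|\theta_2|\le1,\quad h:V_{[m]}\to\{0,1\}.
\]
Then $\|\mathrm{dev}_N(\mathcal H)\|_2=O(N^{-1/2^m})$.
\end{lemma}

We prove both lemmas together by induction on $m$. Enumerating the labels of a small seed set, as in Step~1 below, goes back to~\cite{GGR}. The use of contraction for $m=1$ also appears in~\cite{BK,BW}.

\begin{proof}[Proof of Lemma~\ref{lem:uniform}, given Lemma~\ref{lem:local} for the same $m$]
The variance of $\mathrm{dev}_N$ is $O(1/N)$ by bounded differences, so it suffices to bound the mean. For $m=1$, symmetrization and contraction bound it by a constant times
\[
\frac1N\sum_{l=1,2}\E\Bigl|\sum_{i\le N}\sigma_iT^l_{x_i}(v)\Bigr|=O(N^{-1/2}),
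\]
where the $\sigma_i$ are random signs and $v$ is a random point of $V_1$.

Let $m\ge2$. Evaluate the strategy of Lemma~\ref{lem:local} at $D$ independent random points, which form a thin set. By (L2), this estimates $\Phi(T)$ with root mean square error at most $C_0\gamma$, for a constant $C_0$. It consults $T$ only on a set $S$ of size $O(M_m)$ determined by the seed.

Fix $\theta$ and a probability measure on $X$. By Markov's inequality, for each $h$ at least $3/4$ of the seeds give an estimate within $2C_0\gamma$ of the true function in $L^2(X)$. Consider any family of choices of $h$ whose functions are $5C_0\gamma$-separated. Some seed is good for $3/4$ of them, and these have distinct restrictions to $S$. So the family has size $2^{O(M_m)}$. Taking also a $\gamma$-net of values of $\theta$, we obtain $\log\mathcal N(\gamma)=O(\gamma^{-2^m})$. Now apply \eqref{eq:dudley} with $\gamma_0=N^{-1/2^m}$.
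\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}, given both lemmas for $m-1$]
For $m=1$, let $f_1=1$ exactly when the average of $T$ over $D$ random points is positive.

Let $m\ge2$. Given $g:V_{-i}\to\{0,1\}$, apply the procedure for $m-1$ to every $T_vg$ with $v\in V_i$, using one fresh seed for all $v$. Together with $f_i=g$, the outputs form a strategy, which we call the \emph{response} to $g$ at coordinate $i$. It is local in $T$ and $g$. By Minkowski's inequality, its value is $\E_v\Phi(T_vg)$ minus a loss of $L^2$-norm $O(\gamma)$. All errors below are measured in this norm.

\step{1}{Finding a short list of strategies.}
Start with an optimal strategy. For $i=1,\dots,m$, let $g_i$ be the $i$th function of the current strategy, and replace the strategy by the response to $g_i$ at coordinate $i$. The final value is at least $\Phi(T)-O(\gamma)$.

Computing $g_{i+1}(e)$ consults $g_i$ only at points $(e_J,s)$ with $i,i+1\notin J$. By (L1) and induction, it consults $g_1$ only at points $(e_J,s)$ with $J\subseteq\{i+2,\dots,m\}$. Hence $g_m$, and with it the final strategy, depends on $g_1$ only through its restriction to a thin set $A\subseteq V_{-1}$ determined by the seeds.

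Put $N=M_{m-1}$, so that $|A|=O(N)$. Running the same computation with each $\alpha\in\{0,1\}^A$ in place of $g_1|_A$ gives $2^{O(N)}$ strategies $f^\alpha$. Each is local in $T$, with thin sets that do not depend on $\alpha$. One of them has value at least $\Phi(T)-O(\gamma)$.

\step{2}{Choosing a strategy that is good on a sample.}
For each $i$, let $\hat\mu_i$ be the empirical measure of $N$ fresh points drawn from $\mu_i$. Put
\[
\nu_i=\mu_1\times\dots\times\mu_i\times\hat\mu_{i+1}\times\dots\times\hat\mu_m\qquad(0\le i\le m).
\]
Passing from $\nu_m$ to $\nu_0$ changes the value of the good strategy from Step~1 by $O(N^{-1/2})=O(\gamma)$.

Let $E$ consist of $DN$ independent points drawn from $\nu_0$. Its projections onto one coordinate have size at most $N=M_m/M_{m-1}$, and the others have size at most $DN\le M_m/M_{m-2}$. So $E$ is thin. By Hoeffding's inequality and a union bound, averages over $E$ estimate the $\nu_0$-values of all the $f^\alpha$ with maximum error $O(\gamma)$. Choose the $\alpha$ with the largest estimate. Then $f^\alpha$ has $\nu_0$-value at least $\Phi(T)-O(\gamma)$. By (L2), this choice consults $T$ only on a thin set, so the chosen strategy is local in $T$.

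\step{3}{Returning to the original measures.}
For $i=1,\dots,m$, let $g$ be the $i$th function of the current strategy. Replace the strategy by the response to $g$ at coordinate $i$, taken with respect to $\nu_i$. The measures $\nu_{i-1}$ and $\nu_i$ differ only in coordinate $i$, and their other factors are independent of $\hat\mu_i$. The old $\nu_{i-1}$-value is at most $\E_{v\sim\hat\mu_i}\Phi(T_vg)$. By Lemma~\ref{lem:uniform} for $m-1$, this is at most
\[
\E_{v\sim\mu_i}\Phi(T_vg)+O(N^{-1/2^{m-1}})=\E_{v\sim\mu_i}\Phi(T_vg)+O(\gamma),
\]
uniformly in $g$. So each replacement loses $O(\gamma)$. The final strategy is local in $T$ by (L1), and its $\nu_m$-value is at least $\Phi(T)-O(\gamma)$.
\end{proof}

\section{Building a local rule from samples}\label{sec:model}

Let $\mathcal F(W)$ be the family of nonempty subsets of $W$ of size at most $k-1$. A \emph{local process} on $V$ gives each $f\in\mathcal F(V)$ a random state from a finite set, in order of increasing size. The state of $f$ is determined by $f$, the states of its nonempty proper subsets, and a random coin private to $f$. The rule is defined for all possible inputs.

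An \emph{extension} of a local process generates the original states as before and appends a further component to each. The new component at $f$ may depend on $f$, its original state, the full states of its nonempty proper subsets, and a new private coin. Thus an extension can be run on top of any given assignment of original states.

A \emph{statistic} $\phi$ is a $[0,1]^3$-valued function of a tuple $(w_1,\dots,w_k)\in V^k$ and the states on $\mathcal F(\{w_1,\dots,w_k\})$. For an assignment $\omega$ of states to $\mathcal F(W)$, let $\phi(W,\omega)$ be the average of $\phi$ over $W^k$.

\begin{lemma}\label{lem:model}
Let $b\in\mathbb N$, $0<\eta\le1/2$ and $|V|\ge q\ge(2k^2b\eta^{-2})^{2^{k-1}}$. Let $\xi$ be a local process on $V$, and let $Q$ be an independent uniformly random $q$-subset of $V$. Let $\cE$ be a set of outcomes $(Q,\xi)$ with $\PP(\cE)\ge e^{-\eta^2q}$, and suppose each of them comes with a colouring $\chi:\mathcal F(Q)\to[2^b]$.

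Then $\xi$ has an extension $\zeta$, whose states include a colour, with the following property. For every extension $\zeta'$ of $\zeta$ and every statistic $\phi$, there are an outcome in $\cE$ and an assignment $\omega$ of $\zeta'$-states to $\mathcal F(Q)$ such that $\omega$ agrees with the $\xi$ and $\chi$ of that outcome and
\[
\|\phi(Q,\omega)-\E\,\phi(V,\zeta')\|_\infty=O(\eta).
\]
\end{lemma}

The lemma is a quantitative relative of the Aldous--Hoover theorem; see~\cite{DTV} for other finite versions. The proof uses the entropy argument behind correlation rounding~\cite{RT,YZ}, on sets of all sizes at once.

\begin{proof}
We condition on $\cE$ unless we say otherwise.

\step{1}{Choosing pins.}
We build a list of \emph{pins}, each with a rank in $[k-1]$, and a list $Z$ of bits. Given the outcome, the pins and $k$ further vertices $w_1,\dots,w_k$ are independent and uniform in $Q$. Each bit of $Z$ is a function of the outcome and the pins.

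For $I\subsetneq[k]$ put $L=k-1-|I|$. The \emph{record} $R(I)$ is the array of the colours
\[
\chi\bigl(\{w_i:i\in I\}\cup\{p_1,\dots,p_L\}\bigr),
\]
where the slot $p_l$ is either blank or a pin of rank at most $l$, and $\chi(\emptyset)=1$. For $I\subseteq[k]$, let $B(I)$ consist of the vertices $w_i$ with $i\in I$, the pins, and the $\xi$-states of all sets formed from these vertices. Put $Y(I)=(B(I),Z,(R(J))_{J\subsetneq I})$.

We want the following bound on conditional mutual information to hold for every $r\in[k-1]$ and every bit $z$ determined by the outcome and the pins:
\begin{equation}\label{eq:info}
\mathrm I\Bigl(R([r])\,;\ B([k]),\,z,\,(R(J))_{|J|\le r,\,J\ne[r]}\ \Big|\ Y([r])\Bigr)\le\eta^2 .
\end{equation}
Start with empty lists. If \eqref{eq:info} fails for $r$ and $z$, append $z$ to $Z$, turn $w_{r+1},\dots,w_k$ into pins of rank $k-r$, and draw new $w_{r+1},\dots,w_k$.

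This move does not change $R([r])$, which has only $k-r-1$ slots. The new $Y([r])$ determines $z$ and the old $B([k])$. It also determines the old $R(J)$ for $|J|\le r$ and $J\ne[r]$. Indeed, $J\cap[r]$ is a proper subset of $[r]$, and the new pins indexed by $J\setminus[r]$ fit into the slots of $R(J\cap[r])$ from $k-|J|$ onwards. So the conditional entropy $h_r=\mathrm H(R([r])\mid Y([r]))$ drops by more than $\eta^2$. Any other $h_s$ rises by at most the number of bits added to $R([s])$.

At any time, let $\beta_L$ be the length in bits of a record with $L$ slots, so that $\beta_0=b$. At most $\beta_L\eta^{-2}$ moves with $r=k-1-L$ have been made. So at most $k^2\beta_L\eta^{-2}$ pins have rank at most $L+1$. Hence $u_L=2k^2\eta^{-2}\beta_L$ satisfies $u_{L+1}\le u_L^2$. It follows that the process stops, and that $u_{k-1}\le q$ and $u_{k-2}\le\sqrt q$. Thus $R(\emptyset)$ has at most $\eta^2q$ bits, and both lists have length at most $\sqrt q\le\eta^2q$.

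\step{2}{Comparing a random tuple with a model.}
Put $\Theta=(B(\emptyset),Z,R(\emptyset))$ and $X=(B([k]),(R(J))_{J\subsetneq[k]})$. For each value of $\Theta$, define a law $\mathbb M_\Theta$ for $X$ as follows. Choose $w_1,\dots,w_k$ independently and uniformly from $V$. Run $\xi$, with the states of sets of pins fixed as in $\Theta$. Then, in order of increasing $|J|$, draw each $R(J)$ with $J\ne\emptyset$ from its conditional law given $Y(J)$. If the conditioning event is null, give all entries colour $1$. We claim that, for every bit $z$ as above,
\begin{equation}\label{eq:tv}
\E\,d_{\rm TV}\bigl(\mathrm{law}(X\mid\Theta,z),\,\mathbb M_\Theta\bigr)=O(\eta).
\end{equation}
By the chain rule, \eqref{eq:info} and the symmetry of the $w_i$, the true conditional law of the records given $(B([k]),\Theta,z)$ has expected relative entropy at most $2^k\eta^2$ with respect to the law just described. By Pinsker's inequality, it remains to prove \eqref{eq:tv} with $B([k])$ in place of $X$.

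For each value of $B(\emptyset)$ and each value $y$ of $(Z,R(\emptyset),z)$, choose a set $A_y$ of values of $B([k])$ that attains the total variation distance. Let $N_y$ be the proportion of tuples in $Q^k$ for which $B([k])\in A_y$. Then $\PP(B([k])\in A_y\mid\Theta,z)=\E(N_y\mid\Theta,z)$.

For the moment, drop the conditioning on $\cE$ and condition only on $B(\emptyset)$. The rest of $Q$ is then a uniformly random subset of the other vertices, and the rest of $\xi$ is generated from independent coins. Tuples that repeat a vertex or contain a pin have probability $O(q^{-1/2})$, so $N_y$ has mean $\mathbb M_\Theta(A_y)+O(q^{-1/2})$. Order $V$, and group the coins by the last non-pin vertex of their set. Changing one group of coins changes $N_y$ by $O(1/q)$. Changing one vertex of $Q$ changes its mean given $Q$ by $O(1/q)$.

There are at most $2^{2\eta^2q+1}$ values of $y$. By bounded differences and a union bound, there is a constant $C_1$ such that $|N_y-\mathbb M_\Theta(A_y)|\le C_1\eta$ for all $y$, except with probability $e^{-2\eta^2q}$. Given $\cE$, the exceptional probability is at most $e^{-\eta^2q}\le\eta$. This proves \eqref{eq:tv}.

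\step{3}{Fixing the process.}
For a $[0,1]$-valued function $\psi$ of $X$, let $\bar\psi$ be its average over $(w_1,\dots,w_k)\in Q^k$. For each value of $\Theta$, choose $\psi_\Theta$ to maximize $\E(|\bar\psi-\mathbb M_\Theta\psi|\mid\Theta)$. Apply \eqref{eq:tv} with $z$ the sign of $\bar\psi_\Theta-\mathbb M_\Theta\psi_\Theta$. This shows that the maximum is $O(\eta)$ on average. So we can fix a value of $\Theta$ such that
\begin{equation}\label{eq:all}
\E\bigl(|\bar\psi-\mathbb M_\Theta\psi|\ \big|\ \Theta\bigr)=O(\eta)\qquad\text{for every }\psi .
\end{equation}

For $f\in\mathcal F(V)$ containing no pin, let $\zeta(f)$ have three components. The first is $\xi(f)$. The second consists of auxiliary $\xi$-states for the unions of $f$ with nonempty sets of pins. These are generated by the rule of $\xi$ with new coins, using the states in $\Theta$ for sets of pins. The third is a record, drawn as in $\mathbb M_\Theta$. By the symmetry of the $w_i$, its law does not depend on an ordering of $f$. The colour of $f$ is the entry of its record in which all slots are blank. If $f$ contains a pin, give the new components fixed values, with colour $1$. Then $\zeta$ extends $\xi$, and on tuples of distinct non-pin vertices it reproduces $\mathbb M_\Theta$.

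Now let $\zeta'$ and $\phi$ be given. Let $\psi$ be the conditional expectation of $\phi$ given the tuple and its $\zeta$-states, regarded as a function of $X$. Then $\E\,\phi(V,\zeta')=\mathbb M_\Theta\psi+O(q^{-1/2})$.

Draw an outcome and pins conditional on $\Theta$. Give the sets in $\mathcal F(Q)$ their true $\xi$-states and records, and use true $\xi$-states as the auxiliary ones. Run the extension $\zeta'$ on top of this to obtain $\omega$. Given the outcome and the pins, $\phi(Q,\omega)$ has mean $\bar\psi+O(q^{-1/2})$. Its coordinates have variance $O(1/q)$, because disjoint tuples use disjoint sets of coins. Applying \eqref{eq:all} to the three coordinates of $\psi$ shows that $\E\|\phi(Q,\omega)-\E\,\phi(V,\zeta')\|_\infty=O(\eta)$. So some realization is as required.
\end{proof}

\section{Sampling a regular partition}

\begin{proof}[Proof of Theorem~\ref{thm:upper} \textup{(Q1)}]
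Fix an $\eps$-regular labelling of $H$ and restrict it to $Q$. We first show that for each condition $\pi$ the expected $\pi$-defect on $Q$ is $O(q^{-1/2^{k-1}})$. The relative class sizes and the values of $\kappa$ change by $O(q^{-1/2})$ in expectation. So we may assume that $\pi$ has order $j\ge2$, and we need only consider the pairs $(s,g)$.

Let $V_1,\dots,V_j$ be the classes named in its address $\hx$. Let $T^1$ and $T^2$ be the indicators of $\cK(\hx)$ and $\cK(\hx)\cap G_\pi$ on $V_{[j]}$. For nonempty $W_i\subseteq V_i$, let $\Sigma(W_1,\dots,W_j)$ be the set of all pairs $(\val(T^1,f),\val(T^2,f))$ under the uniform measures on the $W_i$. Put $U_i=Q\cap V_i$. The pairs $(s,g)$ arising in $H[Q]$ form the set $\Sigma(U_1,\dots,U_j)$ scaled by $\prod_i(|U_i|/q)$, and likewise for $H$.

Condition on the sizes of the $U_i$. We may assume that they are nonzero, since otherwise $s=g=0$. Replace $U_i$ by $V_i$ for $i=1,\dots,j$ in turn. Consider a point $y$ of the current set $\Sigma$, given by a strategy with $f_i=h$. Let $A$ be the set of pairs attainable with $f_i=h$ after the replacement. It is a Minkowski average of $|V_i|$ subsets of $[0,1]^2$. Writing $T^\theta=\theta_1T^1+\theta_2T^2$, we have
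\[
\theta\cdot y\le\E_{x\in U_i}\Phi(T^\theta_xh)\qquad\text{and}\qquad\max_{y'\in A}\theta\cdot y'=\E_{x\in V_i}\Phi(T^\theta_xh).
\]
By separation, the distance from $y$ to the convex hull of $A$ is at most the deviation in Lemma~\ref{lem:uniform}, with $m=j-1$ and sample $U_i$. This bound does not depend on $y$. The set $U_i$ is independent of the other current sets, so the bound has mean $O(|U_i|^{-1/2^{j-1}})$. The Shapley--Folkman lemma adds $2/|V_i|$. After scaling by $\prod_i(|U_i|/q)$, the total expected error is $O(q^{-1/2^{j-1}})$, as claimed.

Summing over the conditions, the expected defect is $O(\eps^{-1}q^{-1/2^{k-1}})$. This is at most $\eps^3\delta/40$ if $C$ is large. Changing one vertex of $Q$ changes the defect by $O(1/q)$. So the defect is at most $\eps^3\delta/20$ with probability at least $1-e^{-c\eta^2q}$, and Lemma~\ref{lem:defect} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} \textup{(Q2)}]
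Let $C_2$ be a large constant and put $\eta_1=\eps^3\delta/(20C_2)$. Let $\cE$ be the event that $H[Q]$ has an $\eps$-regular labelling $\chi$. It suffices to show that if $\PP(\cE)\ge e^{-\eta_1^2q}$, then $H$ satisfies $(\eps+\delta,\ba,d)$.

Apply Lemma~\ref{lem:model} with $\eta_1$, a trivial process $\xi$ and $b=\lceil\log_2t\rceil\le1/\eps$. Its hypothesis on $q$ holds if $C$ is large. We obtain a local process $\zeta$. By construction its colours form a random labelling of $V$. For each condition $\pi$, let $\cE_\pi$ be the event that this labelling has $\pi$-defect greater than $C_2\eta_1$.

Suppose that $\PP(\cE_\pi)\ge\eps$ for some $\pi$. For each outcome in $\cE_\pi$ choose a hypergraph $F$ that witnesses the defect, taking $F=\emptyset$ if $\pi$ has order $1$. Apply Lemma~\ref{lem:model} again, now with $\zeta$, $\cE_\pi$ and $n$ in place of $\xi$, $\cE$ and $q$, and with the indicator of $F$ as the colouring. We obtain an extension $\zeta'$ of $\zeta$ whose new colours define a random hypergraph $F'$. The profile of $F'$ for $\pi$ is the average of a statistic $\phi$.

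By the second application, $\E\,\phi(V,\zeta')$ is within $O(\eta_1)$ of a profile at distance more than $C_2\eta_1$ from $\Omega_\pi$. By the first, it is within $O(\eta_1)$ of a profile arising in an $\eps$-regular labelling of some $H[Q]$, and that profile is within $1/q$ of $\Omega_\pi$. This is a contradiction if $C_2$ is large.

Hence $\PP(\cE_\pi)<\eps$ for each of the at most $1/\eps$ conditions. So some outcome of $\zeta$ has defect at most $\eps^3\delta/20$, and Lemma~\ref{lem:defect} completes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $\Psi(T)$ be defined like $\Phi(T)$, but with all $f_i$ taking values in $\{\pm1\}$. Thus $\Psi(T)=|\E T|$ for $m=1$, and $\Psi(T)=\max_f\E_w\Psi(T_wf)$ for $m\ge2$, where $w$ ranges over the last coordinate. The function $\Psi$ is $1$-Lipschitz in $L^1$. It is unchanged when $T$ is multiplied by a $\pm1$-valued function that ignores some coordinate.

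\begin{lemma}\label{lem:anchor}
Let $U$ be a product of finite probability spaces, with measure $\mu$, and let $A\subseteq U$. Let $B_w:U\to[-1,1]$, and let the weights $p_w\ge0$ have sum at most $1/2$. Then, with $f$ ranging over $\pm1$-valued functions on $U$,
\[
\max_f\Bigl(\tfrac12\Psi(1_Af)+\sum_wp_w\Psi(B_wf)\Bigr)=\tfrac12\mu(A)+\max_{f|_A=1}\sum_wp_w\Psi(B_wf).
\]
\end{lemma}
\begin{proof}
Multiplying $f$ by the functions that attain $\Psi(1_Af)$, we may assume that $\Psi(1_Af)=\E1_Af$. Now reset $f$ to $1$ on $A$. The first term gains $\frac12\E1_A(1-f)$, and the sum loses at most as much.
\end{proof}

\subsection{Codes and constraint systems}
We consider variables with values in $\{\pm1\}$. A \emph{basic constraint} involves distinct variables and is of one of the following kinds:
\begin{itemize}
\item a two-term equation $x_\alpha\pm x_\beta=0$ or $x_\alpha\pm1=0$;
\item a four-term equation $\pm x_\alpha\pm x_\beta\pm x_\gamma+1=0$;
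\item the trivial constraint on a single variable, which always holds.
\end{itemize}

We use Dinur's assignment tester~\cite{Di}, which builds on~\cite{BS}. It turns a Boolean circuit of size $s$ into $s(\log s)^{O(1)}$ constraints of bounded arity, on the inputs and auxiliary Boolean variables. Every accepted input extends to a solution. Under any assignment, the proportion of violated constraints is at least a constant times the relative Hamming distance from its input part to the set of accepted inputs. We need the following routine variant.

\begin{lemma}\label{lem:pcp}
There is an absolute constant $K$ such that every satisfiable circuit of size $s$ has a system of basic constraints with the following properties. It has at most $Ks(\log s)^K$ variables, including the inputs, and each lies in at most $K$ constraints. Every accepted input extends to a solution. If an assignment violates $v$ constraints, then its input part is within Hamming distance $Kv$ of an accepted input.
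\end{lemma}
\begin{proof}
Repeat all of Dinur's constraints equally often, so that there are at least $s$. The distance is then $O(v)$. A four-term equation says that exactly one of three literals is true, so each constraint can be expressed by $O(1)$ such equations with new variables~\cite{Sch}.

As in~\cite{PY}, give each occurrence of a variable its own copy, and join the copies by equalities along a bounded-degree expander. Designate one copy of each input as the new input. If $v$ constraints are violated, then all but $O(v)$ copies agree with the majority value of their variable. So the majority assignment violates $O(v)$ of the earlier constraints and differs from the new inputs in $O(v)$ places.
\end{proof}

We also use Gallager's codes~\cite{Ga}. There is $c_0>0$ such that, for all large $\ell$ divisible by a fixed constant, some binary linear code of length $\ell$ has dimension at least $\ell/2$, distance at least $c_0\ell$, and $O(\ell)$ parity checks of bounded size. Membership of the code can be checked by a circuit of size $O(\ell)$. By linearity, there is a set $J$ of at least $\ell/2$ positions on which every pattern extends to a codeword.

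\subsection{Storing bits in a tensor}
Put $R=2K+2$ and let $D$ be large. Consider $R$ \emph{registers} of $N$ variables each, and all basic constraints whose variables lie in distinct registers. An \emph{$(m,N,\Delta)$-gadget} consists of
\begin{itemize}
\item a product $U$ of $m$ finite probability spaces, with a partition $U=U_0\cup U_1\cup\dots\cup U_R$;
\item for each such constraint $C$, a number $\tau_C$ and four functions $A_C^1,\dots,A_C^4:U\to[-1,1]$, which coincide if $C$ is a two-term equation.
\end{itemize}
Call $h:U\to\{\pm1\}$ \emph{admissible} if $h=1$ on $U_0$, and put $\val_C(h)=\frac14\sum_l\Psi(A_C^lh)$. We require two properties.
\begin{itemize}
\item[(G1)] Every admissible $h$ determines a \emph{decoded value} and a real \emph{slack} $\rho_\alpha$ for each variable $\alpha$. For register $r$ these depend only on $h|_{U_r}$, and the slacks in the register have sum at most $0$. For every $C$,
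\[
\val_C(h)\le\tau_C+\sum_{\alpha\in C}\rho_\alpha-\Delta\cdot1[\text{the decoded values violate }C].
\]
\item[(G2)] Every assignment $x$ has an admissible \emph{encoding} $h$, where $h|_{U_r}$ depends only on the values in register $r$. For every $C$,
\[
\val_C(h)\ge\tau_C-D^{-1/2}\cdot1[x\text{ violates }C].
\]
\end{itemize}

\begin{lemma}\label{lem:gadget}
For each $m\in[k-1]$ there is an $(m,N,\Delta)$-gadget with $N\ge D^{2^{m-1}}(\log D)^{-O(1)}$ and $\Delta\ge D^{-1/2}(\log D)^{-O(1)}$.
\end{lemma}
\begin{proof}
We use induction on $m$.

\step{1}{The case $m=1$.}
Let $z$ be a standard Gaussian vector in $\mathbb R^D$ and put $L=\E\|z\|_\infty=\Theta(\sqrt{\log D})$. Let $\nu$ have density $\|z\|_\infty/L$ with respect to the Gaussian measure, and let $u_i(z)=z_i/\|z\|_\infty$. Put $\lambda=L^{-1}\sqrt{2/(\pi D)}$. For a measurable $h:\mathbb R^D\to\{\pm1\}$ define
\[
y_i=\lambda^{-1}\int hu_i\,\mathrm d\nu=\sqrt{\pi D/2}\;\E[h(z)z_i].
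\]
Since $\|\E[h(z)z]\|_2\le\sqrt{2/\pi}$, we have $\sum_iy_i^2\le D$. For $x\in\{\pm1\}^D$, the function $h=\operatorname{sgn}\langle x,z\rangle$ gives $y=x$. Pass to the finite partition generated by these $2^D$ functions, and replace each $u_i$ by its conditional expectation. Both facts remain true.

Let $U_1,\dots,U_R$ be copies of this finite space and let $U_0$ be a single point, each with total measure $1/(R+1)$. Put $N=D$ and $\lambda'=\lambda/(4(R+1))$. An admissible $h$ gives a number $y_\alpha$ for every variable $\alpha$. Consider an affine form $b_0+\sum b_\alpha y_\alpha$ with coefficients in $[-4,4]$ and at most one variable from each register. Let $A$ equal $b_0\lambda/4$ on $U_0$, equal $b_\alpha u_\alpha/4$ on the part that belongs to the register of $\alpha$, and vanish elsewhere. Then $\Psi(Ah)=\lambda'|b_0+\sum b_\alpha y_\alpha|$.

Decode $\alpha$ as the sign of $y_\alpha$, and put $\rho_\alpha=\lambda'(y_\alpha^2-1)/2$. For a trivial constraint, use the form $y_\alpha$ and put $\tau_C=\lambda'$. For an equation with $r\in\{2,4\}$ terms, let $t_1,\dots,t_r$ be its terms evaluated at $y$, and let $\bar t$ be their mean. Use the forms $r(t_l-\bar t)$ and put $\tau_C=r\lambda'$. For $r=2$ the two forms differ only in sign, so we use the first one four times. Then
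\[
\val_C(h)=\lambda'\sum_l|t_l-\bar t|=\tau_C+\sum_{\alpha\in C}\rho_\alpha-\frac{\lambda'}2\Bigl(r\bar t^{\,2}+\sum_l(|t_l-\bar t|-1)^2\Bigr).
\]
Suppose the last bracket is less than $1/64$. Then $|\bar t|<1/8$, and each $t_l-\bar t$ is within $1/8$ of the sign of $t_l$. The numbers $t_l-\bar t$ have sum $0$, so these signs also have sum $0$, and $C$ is satisfied. This gives (G1) with $\Delta=\lambda'/128$. For (G2), encode so that $y=x$, and note that $\tau_C\le D^{-1/2}$.

\step{2}{Adding a coordinate.}
Suppose we have an $(m,N,\Delta)$-gadget on $U$, which we call \emph{old}. Call its first $R-1$ registers the \emph{memory}. Take a code as above, of length $\ell=N/(\log N)^{O(1)}$, such that Lemma~\ref{lem:pcp} needs at most $N$ variables for each circuit below.

The new coordinate is $W=\{w_*\}\cup W_0\cup W_1\cup\dots\cup W_R$. The point $w_*$ has measure $1/2$. Each of $W_1,\dots,W_R$ is a copy of $[\ell]$ whose points have measure $p$, and $W_0$ has $4(K+1)RN$ points of measure $p/4$. Thus $p=\Theta(1/N)$. The part of $U\times W$ that belongs to the new register $r$ is $U_R\times W_r$, and the rest is the new $U_0$. Each new register has variables $(i,j)\in[N]\times J$.

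Let $h$ be admissible for the new gadget. For $w\in W_r$, the slice $h_w$ restricted to $U_R$ determines decoded values $x^w_i$ and slacks $\rho^w_i$ for the old register $R$. Decode the variable $(i,j)$ of the new register $r$ as the $j$th entry of a fixed codeword nearest to $(x_i^w)_{w\in W_r}$. Give it slack $p\sum_{w\in W_r}\rho_i^w$. These slacks have sum at most $0$.

Let $C$ be a new constraint on variables $(i_a,j_a)$ in registers $r_a$, where $a$ takes at most three values. Consider the circuit that accepts words $(c_a)$ if they are all codewords and the bits $c_a(j_a)$ satisfy $C$. Let $\Gamma$ be its system from Lemma~\ref{lem:pcp}. By greedy colouring with $2K+1$ colours, we can place the variables of $\Gamma$ in the memory so that each constraint uses distinct registers.

For each $a$ and each $w\in W_{r_a}$, form the \emph{comparison} which says that the memory variable $c_a(w)$ equals variable $i_a$ of the old register $R$. Add trivial constraints to $\Gamma$ until every memory variable lies in exactly $K+1$ constraints, counting the comparisons.

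We define a single function $A_C$ on $U\times W$, to be used four times, by its slices. The slice at $w_*$ is the indicator of $U_0\cup U_R$. The slice at $w\in W_{r_a}$ is the old function for the comparison of $w$. Each constraint of $\Gamma$ receives four points of $W_0$, which carry its four old functions. All other slices vanish. Let $\tau_C$ be $\frac12\mu(U_0\cup U_R)$ plus $p$ times the sum of the old numbers $\tau$ over $\Gamma$ and the comparisons.

\step{3}{Checking the new gadget.}
Let $A_{C,w}$ denote the slice of $A_C$ at $w$. By Lemma~\ref{lem:anchor},
\[
\Psi(A_Ch)=\tfrac12\mu(U_0\cup U_R)+\max_f\sum_{w\ne w_*}\PP(w)\,\Psi(A_{C,w}h_wf),
\]
where $f=1$ on $U_0\cup U_R$. Each $h_wf$ is admissible for the old gadget. It agrees with $f$ on the memory and with $h_w$ on $U_R$.

Sum the old inequalities (G1). The memory slacks all receive weight $(K+1)p$, so they contribute at most $0$. The slacks from register $R$ add up to the new slacks of the variables of $C$. Suppose that the values decoded from $f$ and $h$ violate $v$ constraints of $\Gamma$ and $v'$ comparisons. Then the words $(x^w_{i_a})_{w\in W_{r_a}}$ are within total distance $Kv+v'$ of an accepted tuple $(c_a)$. If the new decoded values violate $C$, then some $c_a$ differs from the chosen nearest codeword, so $Kv+v'\ge c_0\ell/2$. Hence (G1) holds with $p\Delta c_0\ell/(2K)=\Delta/(\log N)^{O(1)}$ in place of $\Delta$.

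For (G2), take an assignment of the new variables. For each register $r$ and each $i\in[N]$, choose a codeword $c_{r,i}$ with the prescribed entries on $J$. For $w\in W_r$, let $h_w|_{U_R}$ be the old encoding of $(c_{r,i}(w))_{i\in[N]}$. If $C$ is satisfied, let $f$ encode a solution of $\Gamma$ that extends $(c_{r_a,i_a})$. Then all the old constraints used in $A_C$ hold. Otherwise let $f$ encode any solution of $\Gamma$. The old constraints have total weight at most $1$, so we lose at most $D^{-1/2}$.

Each new register has $N|J|\ge N^2/(\log N)^{O(1)}$ variables, which completes the induction.
\end{proof}

\begin{lemma}\label{lem:tensor}
For every large $q$ there are a function $T$ with values in $[-1,1]$ on a product of $k$ finite probability spaces, and $\Delta\ge q^{-1/2^{k-1}}(\log q)^{-O(1)}$, with the following property. Let $T'$ be the restriction of $T$ to independent samples of between $1$ and $q$ points from each coordinate, with uniform measures. Then $\E\,\Psi(T')\ge\Psi(T)+\Delta/5$.
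\end{lemma}
\begin{proof}
Take the gadget with $m=k-1$, choosing $D=q^{1/2^{k-2}}(\log q)^{O(1)}$ so that $q\le N\Delta D^{1/2}/20$. Add a $k$th coordinate. It has one point of measure $1/2$, whose slice is $1_{U_0}$. For each variable $\alpha$ of the first register and each sign $s$, it has a point $(\alpha,s)$ of measure $1/(4N)$, whose slice is the function for the constraint $x_\alpha=s$. Put $\tau=\frac12\mu(U_0)+\frac1{4N}\sum_{\alpha,s}\tau_{x_\alpha=s}$. Every assignment violates half of these constraints, so Lemma~\ref{lem:anchor} and (G1) give $\Psi(T)\le\tau-\Delta/4$.

Now sample the last coordinate. Choose an assignment that satisfies each sampled constraint whose negation was not sampled. A given sample point is then violated with probability at most $q/N$. By (G2), some strategy has expected value at least $\tau-D^{-1/2}q/N\ge\tau-\Delta/20$. Sampling the other coordinates does not change the expected value of this strategy.
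\end{proof}

\subsection{From tensors to regularity instances}
For $\ba=(k,1,\dots,1)$, a labelling is just a partition $U_1,\dots,U_k$ of the vertices, and $d$ is a single number. A \emph{cylinder set} is a set of the form $\{v\in U_{[k]}:v_{-i}\in F_i\text{ for all }i\}$, and its \emph{measure} is its size divided by $|U_{[k]}|$. An equipartition is $\eps$-regular exactly when every cylinder set of measure at least $\eps$ has edge density $d\pm\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $T$ and $\Delta$ from Lemma~\ref{lem:tensor}. Choose $C$ so that $\delta=o(\Delta)$ as $q\to\infty$. Since $k\ge3$, we also have $q^{-1/2}=o(\delta)$. Let $\theta$ be a small multiple of $\eps$, with the factor depending on $k$, and put $\sigma=2^{-k-1}\theta$. The constants in $O(\delta)$ may depend on $\eps$.

\step{1}{Constructing $H$.}
Split $n$ vertices into equal classes $V_1,\dots,V_k$. Let $V_1'\subseteq V_1$ have size $\lfloor\eps|V_1|/2\rfloor$, and put $V_i'=V_i$ for $i\ge2$. Give each vertex of $V_i'$ an independent random \emph{type} from the $i$th coordinate of $T$, and so regard $T$ as a function on $V'_{[k]}$. Let $g_i:V'_{-i}\to\{\pm1\}$ be independent uniformly random functions. Put $S=T\prod_ig_i$ on $V'_{[k]}$, and $S=0$ elsewhere. Make each $v\in V_{[k]}$ an edge independently with probability $p(v)=\frac12-\theta S(v)$, and put $p=0$ on all other $k$-sets. Let
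\[
d=\tfrac12+\eps-\sigma\Psi(T)-\delta .
\]

Fix $q$ and let $n\to\infty$. For a cylinder set $\cC\subseteq V_{[k]}$, write $1_{F_i}=(1+\phi_i)/2$ with $\phi_i=\pm1$, and expand $\sum_{\cC}S$. The term containing every $\phi_i$ is at most $2^{-k}(\Psi(T)+o(1))|V'_{[k]}|$ with high probability. Indeed, the distribution of types converges, and by averaging over representatives we may treat vertices of the same type alike.

Consider a term that omits $\phi_i$. After fixing $v_i$ and the types, it correlates $g_i$ with a product of functions, each of which ignores one argument of $g_i$. There are $2^{O(n^{k-2})}$ such products, so with high probability all these correlations are $o(n^{k-1})$. A similar union bound shows that every cylinder set has $\sum_{\cC}p+o(n^k)$ edges.

Hence, with high probability, every cylinder set in $V_{[k]}$ of measure at least $\eps$ has density between $\frac12-\sigma\Psi(T)-o(1)$ and $\frac12+\theta+o(1)$. So $H$ satisfies $(\eps,\ba,d)$.

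\step{2}{Properties of the sample.}
Choose $Q$ and $H$ at random. With probability tending to $1$ as $q\to\infty$, the following hold.
\begin{itemize}
\item[(a)] The sets $Q\cap V_i$ and $Q\cap V_1'$ have sizes $(1\pm\delta)q/k$ and $(1\pm\delta)\eps q/(2k)$.
\item[(b)] Every cylinder set $\cC$ on $k$ disjoint subsets of $Q$ has $\sum_{\cC}p\pm\delta q^k$ edges.
\item[(c)] There is a cylinder set $\cC_0\subseteq\prod_i(Q\cap V_i')$, given by sets $F_1,\dots,F_k$, such that $F_1$ has density at least $0.4$ and
\[
\theta\sum_{\cC_0}S\ge\eps\sigma\bigl(\Psi(T)+\Delta/6\bigr)(q/k)^k .
\]
\end{itemize}
Here (a) is standard, and (b) is a union bound over $2^{O(q^{k-1})}$ sets. For (c), Lemma~\ref{lem:tensor} and bounded differences give a $\pm1$-valued strategy $f$ on the sample with value at least $\Psi(T)+\Delta/5-\delta$. It depends only on $Q$ and the types. Put $F_i=\{g_i=f_i\}$. Over the choice of the $g_i$, the sum $\sum_{\cC_0}S$ has mean $2^{-k}\sum T\prod_if_i$ and variance $O(q^{2k-1})$. Chebyshev's inequality, applied to this sum and to $|F_1|$, gives (c).

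By Markov's inequality, we can fix $H$ satisfying $(\eps,\ba,d)$ for which $99\%$ of the sets $Q$ have these properties.

\step{3}{No partition of the sample is regular.}
Suppose that such a set $Q$ has an $(\eps+\delta)$-regular equipartition $U_1,\dots,U_k$. Then
\begin{equation}\label{eq:dens}
\text{every cylinder set of measure at least $\eps+\delta$ has density at least }\tfrac12-\sigma\Psi(T)-2\delta .
\end{equation}
Apply this to $U_{[k]}$ itself. By (b), at most a $5\theta$-proportion of its tuples have two vertices in the same class $V_l$. For each $U_i$, choose a class that contains at least $|U_i|/k$ of its vertices. These classes are distinct, since $5\theta<k^{-2}$, so we may assume that $V_i$ is chosen for $U_i$. Call the vertices of $U_i\setminus V_i$ \emph{misplaced}, and let $\mu=\max_i|U_i\setminus V_i|/|U_i|$. The same bound on tuples gives $\mu\le5k^2\theta$.

For $A\subseteq U_1\cap(V_1\setminus V_1')$, let $\cC$ consist of all $v\in U_{[k]}$ such that
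\begin{itemize}
\item $v_1$ is misplaced or lies in $V_1'\cup A$, and
\item for each $i$, if $v_{-i}\in V'_{-i}$ then $v_{-i}\in F_i$.
\end{itemize}
This is a cylinder set. Its measure is at most $2\eps/3$ when $A=\emptyset$, and at least $1/3$ when $A$ is as large as possible. So we can choose $A$ such that the measure lies in $[\eps+\delta,\eps+2\delta]$. Then $|A|\ge\eps|U_1|/3$.

We bound $|U_{[k]}|^{-1}\sum_{\cC}(p-\frac12)$. By (a) and (c), the tuples without misplaced vertices contribute at most
\[
-\eps\sigma\bigl(\Psi(T)+\Delta/6\bigr)+O(\theta\mu)+O(\delta).
\]
The other tuples have measure at most $k\mu$, and $p-\frac12\le\theta$ on each of them.

A tuple with exactly one misplaced vertex has $p=0$, and such tuples form a subset of $\cC$ of measure at least $\eps\mu/6$. Indeed, if $\mu$ is attained at $i\ge2$, take $v_1\in A$ and $v_i$ misplaced. If it is attained at $i=1$, take $v_1$ misplaced and $v_{-1}\in F_1$. These tuples contribute at most $-\eps\mu/12$, which outweighs all terms of size $O(\theta\mu)$ by the choice of $\theta$.

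By (b), the density of $\cC$ is therefore at most $\frac12-\sigma(\Psi(T)+\Delta/6)+O(\delta)$. Since $\delta=o(\Delta)$, this contradicts \eqref{eq:dens}.
\end{proof}

\end{document}
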